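\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BB}{Bar}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rt}{\widetilde R}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Theorem1}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Regularity of powers of ideals of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

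\begin{document}

\begin{abstract}
Let $I$ be a homogeneous ideal of regularity $m\geq 2$ in a polynomial ring of
characteristic zero. If $I$ defines a smooth variety of dimension $n$, or more generally
an $n$-dimensional scheme which is locally a complete intersection outside a finite set,
then $\reg I^a\leq am+\lfloor n/2\rfloor(m-2)$ for all $a$. The bound is attained by the
squares of certain ideals of smooth surfaces with linear resolution. The inequality
$\reg I^a\leq a\reg I$ holds for all smooth varieties of dimension $n$ if and only if
$n\leq 1$. If the coordinate ring is Koszul, then $\reg I^a\leq \reg I+2(a-1)$ in every
dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_0,\ldots,x_r]$ be a polynomial ring over a field $K$ of characteristic zero,
let $I\subset S$ be a nonzero proper homogeneous ideal, and let
$X=\Proj S/I\subset\PP^r$. An ideal generated in degree $m$ has a \emph{linear
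resolution} precisely when its Castelnuovo--Mumford regularity is $m$. Asking whether a
linear resolution passes to the powers of $I$ is therefore the basic case of asking
whether
\[
\reg I^a\leq a\reg I\qquad\text{for all } a\geq 1. \tag{$*$}
\]

Linear resolutions do pass to powers for quadratic monomial ideals \cite{HHZ} and for
lexsegment ideals, as shown by Ene and Olteanu \cite{EO}. Examples of Terai, Sturmfels
\cite{St} and Conca \cite{C} show that they do not in general. The function $\reg I^a$ is
eventually linear \cite{CHT}, \cite{K}, and the large powers have recently been shown to
have linear resolutions for edge ideals of gap-free graphs \cite{DG}, \cite{Ha}. For
linearly presented ideals of finite colength we refer to \cite{EHU} and \cite{Y}.

On the geometric side, $(*)$ holds when $X$ is finite, by Chandler \cite{Ch} and
Geramita, Gimigliano and Pitteloud \cite{GGP}. Curves were studied by Vermeire \cite{V},
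Chardin \cite{Cha}, and Ein, H\`a and Lazarsfeld \cite{EHL}. In \cite{EHL} it is proved
that, for a smooth curve, $I^a$ agrees with its saturation in degrees $\geq a\reg I$, and
the case of higher dimension is left open. For smooth $X$ of arbitrary dimension, the
results of \cite{BEL} and \cite{EHL} give $\reg I^a\leq ad+r(d-1)$ when $I$ is generated
in degrees $\leq d$. Here the correction term grows with the ambient space.

In this paper we determine the dimensions in which $(*)$ holds for smooth varieties, and
we prove a replacement for it in all dimensions which does not involve $r$
(Corollary~\ref{cormain}, Theorem~\ref{sharp} and Corollary~\ref{segre}). The results
may be collected as follows.

\begin{Theorem1}\label{one}
Let $m\geq 2$ and $n\geq 0$ be integers.
\begin{itemize}
\item[(1)] Suppose that $\reg I\leq m$, that $\dim X\leq n$, and that $X$ is locally a
complete intersection outside a finite set of points. Then
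\[
\reg I^a\leq am+\left\lfloor \frac n2\right\rfloor (m-2)\qquad\text{for all }a\geq 1.
\]
\item[(2)] For every $m\geq 3$ there is a smooth surface in $\PP^5$ whose ideal $I$ has
an $m$-linear resolution and satisfies $\reg I^2=3m-2$. Thus equality holds in {\rm(1)}.
\item[(3)] For all $m\geq 3$ and $n\geq 2$ there is a smooth irreducible variety of
dimension $n$ whose ideal $I$ satisfies $\reg I=m$ and $\reg I^2\geq 3m-2>2m$.
\end{itemize}
\end{Theorem1}

Part (1) applies to all smooth varieties and to all varieties with isolated
singularities. For $n\leq 1$ it gives $(*)$. We have not found it in the literature for
any $n\geq 2$, although the case of smooth surfaces is within reach of the methods of
\cite{EHL}.

To prove (1) we replace $S/I^a$ by a truncated de Rham complex of a differential graded
algebra resolution of $S/I$ (Section~\ref{prelim}). This complex is classical. It is the
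derived de Rham complex of Illusie \cite{Il} modulo a step of the Hodge filtration, and
its relation with the powers of a complete intersection ideal also underlies the
computation of cyclic homology by Feigin and Tsygan \cite{FT}. The new point
(Section~\ref{main}) is a filtration of this complex, obtained from the ideal
$tI\subset S[t]$. Beyond the $a$-th step, each piece of the filtration has regularity
bound larger by $m-2$ than the previous one. However, it is supported on $X$, and the
lower bound on its homological degrees rises by two. Hence only $\lfloor n/2\rfloor$ of
these pieces are seen by local cohomology.

Parts (2) and (3) are proved in Section~\ref{examples}. The examples are suggested by
Conca's observation \cite{C} that the square of the ideal of $3$-minors of a generic
symmetric $4\times4$ matrix, which defines a singular variety, has no linear resolution.
In Section~\ref{applications} the same complex yields a bound whose slope is the largest
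degree of a generator of $I$ (Theorem~\ref{slope}). It also gives
$\reg I^a\leq\reg I+2(a-1)$ when $S/I$ is Koszul (Theorem~\ref{koszul}). As a
consequence, every sufficiently positive embedding of a smooth variety of dimension $n$
satisfies $\reg I^a\leq 2a+n$ for all $a$ (Corollary~\ref{positive}).

\section{Preliminaries}\label{prelim}

We collect here the facts on local cohomology and on de Rham complexes which are used
later. They are essentially standard, and we include the short proofs.

Let $\mm=(x_0,\ldots,x_r)$. Complexes are indexed homologically. We write $|z|$ for the
homological degree of an element $z$ and $\deg z$ for its internal degree. We set
$t_h(I)=\sup\{e:\Tor_h^S(I,K)_e\neq 0\}$, so that $\reg I=\max_h\{t_h(I)-h\}$.

For a complex $P$ of graded $S$-modules and $p\in\mathbb Z$, let $H^p_\mm(P)$ be the
$p$-th cohomology of the tensor product of $P$ with the \v Cech complex on
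$x_0,\ldots,x_r$, where $P_h$ is placed in cohomological degree $-h$. There is a
convergent spectral sequence
\begin{equation}\label{ss}
H^q_\mm(H_h(P))\Longrightarrow H^{q-h}_\mm(P).
\end{equation}
Local cohomology has long exact sequences and commutes with direct limits. Therefore, if
$P$ is the union of subcomplexes $0=W_{-1}\subset W_0\subset W_1\subset\cdots$, then
\begin{equation}\label{filt}
H^p_\mm(W_j/W_{j-1})_k=0\text{ for all }j\quad\Longrightarrow\quad H^p_\mm(P)_k=0.
\end{equation}
We say that $P$ is \emph{of finite type} if each $P_h$ is a finitely generated graded
free module and $P_h=0$ for $h<0$.

\begin{Lemma}\label{lc}
Let $P$ be a complex of finite type.
\begin{itemize}
\item[(a)] If $H_h(P\otimes K)_e=0$ whenever $e-h>b$, then $H^p_\mm(P)_k=0$ whenever
$k+p>b$.
\item[(b)] If $H_h(P\otimes K)=0$ for $h<s$ and $\dim H_h(P)\leq\delta$ for all $h$,
then $H^p_\mm(P)=0$ whenever $p+s>\delta$.
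\item[(c)] If $\dim H_h(P)\leq c+1$ for all $h\geq1$, then the natural map
$H^p_\mm(P)\to H^p_\mm(H_0(P))$ is surjective for $p\geq c$.
\end{itemize}
\end{Lemma}

\begin{proof}
Up to homotopy equivalence we may assume that $P$ is minimal, so that
$P_h\cong S\otimes_K H_h(P\otimes K)$. A free module has local cohomology only in degree
$r+1$. Hence $H^p_\mm(P)$ is a subquotient of $H^{r+1}_\mm(P_{r+1-p})$. In case (a) this
module vanishes in degrees larger than $b+(r+1-p)-(r+1)=b-p$.

In case (b) we have $H_h(P)=0$ for $h<s$, and $H_\mm^{p+h}(H_h(P))=0$ for $h\geq s$. The
claim follows from \eqref{ss}.

For (c), let $P'$ be the kernel of $P\to H_0(P)$. For $h\geq1$ and $p\geq c$ we have
$H_\mm^{p+1+h}(H_h(P))=0$. Thus $H^{p+1}_\mm(P')=0$ by \eqref{ss}, and we conclude by the
long exact sequence.
\end{proof}

Let $T$ be a noetherian $\QQ$-algebra and $J\subseteq T$ an ideal. A \emph{resolvent} of
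$T/J$ is a differential graded $T$-algebra $(R,\partial)$ such that $H_0(R)=T/J$,
$H_h(R)=0$ for $h>0$, and $R=T[Y]$ is a free graded-commutative algebra. Here
$Y=Y_1\cup Y_2\cup\cdots$, where $Y_h$ is a finite set of variables of homological degree
$h$. For example, the Koszul complex is a resolvent when $J$ is generated by a regular
sequence or by a unit.

Suppose that $T$ is a graded, or multigraded, polynomial ring over $K$ and that $J$ is
homogeneous and proper. Then there is a homogeneous resolvent which is \emph{minimal},
that is, the differential of $R\otimes_TK=K[Y]$ maps $Y$ into $(Y)^2$; see
\cite[Section 7.2]{Av}.

Given a resolvent $R=T[Y]$, we adjoin a new variable $dy$ with $|dy|=|y|-1$ for each
$y\in Y$, and we form the free graded-commutative algebra $\Omega_R=T[Y,dY]$. In the
graded case $dy$ has the same internal degrees as $y$. Let $d$ be the $T$-linear
derivation with $d(y)=dy$ and $d(dy)=0$, and extend $\partial$ by
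$\partial(dy)=-d(\partial y)$. Both derivations have homological degree $-1$, and
$\partial^2=d^2=\partial d+d\partial=0$.

The \emph{length} of a monomial in $dY$ is the number of its factors. Let $\Omega^i_R$ be
the $R$-submodule generated by the monomials of length $i$ in $dY$. It is a complex with
differential $\partial$, and $d(\Omega_R^i)\subset\Omega_R^{i+1}$.

\begin{Definition}
For $a\geq1$, the \emph{truncated de Rham complex} of $R$ is
\[
Q^a(R)=\Omega_R\Big/\bigoplus_{i\geq a}\Omega^i_R,
\qquad\text{with differential }\partial+d.
\]
\end{Definition}

Each term of $Q^a(R)$ is a finitely generated free $T$-module, with a basis of monomials
in $Y\cup dY$. We shall often use the following two filtrations.
\begin{itemize}
\item[(F1)] $Q^a(R)$ has a finite filtration by subcomplexes, with quotients
$(\Omega^i_R,\partial)$ for $0\leq i<a$.
\item[(F2)] $\Omega^i_R$ has an increasing filtration by subcomplexes, finite in each
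homological degree, whose quotients are direct sums of shifted copies $R\mu$ of $R$.
There is one copy for each monomial $\mu$ of length $i$ in $dY$.
\end{itemize}
For (F2) one filters by $|\mu|$, noting that $\partial(dy)$ only involves variables $dy'$
with $|y'|<|y|$. Both filtrations are compatible with base change in $T$.

\begin{Example}
Let $J=(f)$, where $f$ is a nonzerodivisor, and let $R=T[y]$ with $\partial y=f$. Then
$Q^2(R)$ has the basis $y,\ y\,dy$ in degree $1$ and the basis $1,\ dy$ in degree $0$.
The differential is given by $y\mapsto f+dy$ and $y\,dy\mapsto f\,dy$. Thus $Q^2(R)$ is
the resolution
\[
0\longrightarrow T^2\xrightarrow{\left(\begin{smallmatrix} f&0\\ 1&f\end{smallmatrix}\right)}T^2
\longrightarrow T/(f^2)\longrightarrow 0 .
\]
\end{Example}

\begin{Lemma}\label{invariance}
Let $R$ and $R'$ be resolvents of $T/J$. There is a morphism $R\to R'$ of differential
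graded $T$-algebras, and every such morphism induces a quasi-isomorphism
$Q^a(R)\to Q^a(R')$.
\end{Lemma}

\begin{proof}
A morphism is constructed one variable at a time, using $\partial R'_1=J$ and the
acyclicity of $R'$. In the same way there is a morphism $R'\to R$. In view of (F1), it is
enough to show that any two morphisms $\varphi_0,\varphi_1\colon R\to R'$ induce the same
map $H(\Omega^i_R)\to H(\Omega^i_{R'})$.

Let $\Lambda=\QQ[s]\oplus\QQ[s]\sigma$ be the de Rham algebra of the affine line, with
$|\sigma|=-1$ and $\partial s=\sigma$. Evaluation at $s=0$ and $s=1$ gives a surjection
$R'\otimes\Lambda\to R'\times R'$. Its kernel has homology $H_{h+1}(R')$ in degree $h$,
so it is exact in all degrees $h\geq 0$. Hence $(\varphi_0,\varphi_1)$ lifts, one
variable at a time, to a morphism $\Phi\colon R\to R'\otimes\Lambda$.

Extend $d$ to $\Omega_{R'}\otimes\Lambda$ by $d\Lambda=0$. Then $dy\mapsto d\Phi(y)$
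extends $\Phi$ to a chain map $\Omega^i_R\to\Omega^i_{R'}\otimes\Lambda$, whose two
evaluations are the maps induced by $\varphi_0$ and $\varphi_1$. The two evaluations
agree in homology, since both are left inverses of the quasi-isomorphism
$\Omega^i_{R'}\to\Omega^i_{R'}\otimes\Lambda$.
\end{proof}

\begin{Proposition}\label{homology}
Let $R$ be a resolvent of $T/J$. Then $H_0(Q^a(R))=T/J^a$. If $\pp$ is a prime ideal such
that $J_\pp$ is generated by a regular sequence or by a unit, then $H_h(Q^a(R))_\pp=0$
for all $h\geq1$.
\end{Proposition}

\begin{proof}
The elements $f_y=\partial y$ with $y\in Y_1$ generate $J$. In degree zero, $Q^a(R)$ is
the ring $T[dY_1]/(dY_1)^a$. The boundaries form the ideal generated by the elements
$f_y+dy$ with $y\in Y_1$, and the elements $d(\partial z)$ with $z\in Y_2$. If
$\partial z=\sum s_yy$, then $\sum s_yf_y=0$, and so $d(\partial z)=\sum s_y(f_y+dy)$.
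Therefore the substitution $dy\mapsto -f_y$ identifies $H_0(Q^a(R))$ with $T/J^a$.

For the second claim we localize at $\pp$. By Lemma~\ref{invariance} we may assume that
$R$ is a Koszul complex. Then $\partial(dy)=0$ for all $y$, so each $\Omega_R^i$ is a
direct sum of unshifted copies of $R$. Now apply (F1).
\end{proof}

\begin{Definition}
Let $c\geq0$. A homogeneous ideal $I\subset S$ satisfies \emph{condition $(C_c)$} if
$I_\pp$ is generated by a regular sequence for every homogeneous prime $\pp\supseteq I$
with $\dim S/\pp\geq c+2$.
\end{Definition}

Equivalently, $X$ is locally a complete intersection outside a closed set of dimension at
most $c$. Thus $(C_0)$ is the hypothesis of Theorem~\ref{one}(1).
Proposition~\ref{homology} and Lemma~\ref{lc}(c) give the following.

\begin{Corollary}\label{surj}
Suppose that $I$ satisfies $(C_c)$, and let $R$ be a homogeneous resolvent of $S/I$. Then
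$H^p_\mm(S/I^a)$ is a graded quotient of $H^p_\mm(Q^a(R))$ for all $p\geq c$.
\end{Corollary}

\section{Powers of ideals of local complete intersections}\label{main}

The main theorem requires four lemmas, which hold for an arbitrary nonzero proper
homogeneous ideal $I\subset S$. We first fix the notation.

Let $T=S[t]$. We put $\deg t=0$, and we introduce a second grading, called the
\emph{weight}, in which $t$ has weight $1$ and $S$ has weight $0$. Let $\Rt=T[Y]$ be a
minimal resolvent of $T/tIT$ which is homogeneous for both gradings, and set
$B=\Rt\otimes_TK=K[Y]$. The $T$-module $tIT$ is isomorphic to $I\otimes_ST$, with the
weight shifted by one. Since $H(B)=\Tor^T(T/tIT,K)$, we obtain $H_0(B)=K$ and
\begin{equation}\label{HB}
H_{h+1}(B)\cong\Tor_h^S(I,K),\ \text{ concentrated in weight }1,\qquad h\geq0.
\end{equation}

The first lemma is a graded form of the classical comparison with the bar construction
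which lies behind Serre's inequality for Poincar\'e series; compare \cite{Av} and
\cite{ACI}.

\begin{Lemma}\label{variables}
Let $\mu$ be a monomial of length $i$ and weight $w$ in $dY$. Then $w\geq i$, and there
are integers $h_1,\ldots,h_w\geq0$ such that
\[
|\mu|=2(w-i)+\sum_{\nu=1}^wh_\nu\qquad\text{and}\qquad
\deg\mu\leq\sum_{\nu=1}^wt_{h_\nu}(I).
\]
\end{Lemma}

\begin{proof}
The statement is additive in $\mu$, so we may assume that $\mu=dy$ with $y\in Y$. Let
$B_+=(Y)$, and let $\Sigma$ denote the shift which raises homological degrees by one.
Consider the bar complex $\BB(B)=\bigoplus_{k\geq0}(\Sigma B_+)^{\otimes k}$. Its
differential is the sum of a part induced by $\partial$ and a part which multiplies two
adjacent factors.

The projection $B_+\to B_+/B_+^2$ induces a map $\pi\colon\BB(B)\to K[\Sigma Y]$ to the
free graded-commutative algebra on $\Sigma Y$. By minimality, every term of a boundary in
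$\BB(B)$ has a tensor factor in $B_+^2$. Hence $\pi$ is a chain map when $K[\Sigma Y]$ is
given the zero differential.

We claim that $\pi$ is a quasi-isomorphism. Filter both sides by the total polynomial
degree in $Y$. These filtrations are finite in each homological degree. Since $\partial$
raises the polynomial degree, the associated graded complex of $\BB(B)$ is the bar
complex of the algebra $K[Y]$ with zero differential. Its homology $\Tor^{K[Y]}(K,K)$ has
as a basis the symmetrizations of the monomials in $\Sigma Y$. As $K$ has characteristic
zero, $\pi$ maps these to nonzero multiples of the monomials. This proves the claim.

It follows that $\BB(B)$ has a nonzero homology class of homological degree $|y|+1$,
internal degree $\deg y$ and weight $w$. On the other hand, filtering by $k$ shows that
the homology of $\BB(B)$ is a subquotient of $\bigoplus_k(\Sigma H(B_+))^{\otimes k}$. By
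\eqref{HB}, the part of weight $w$ of this space is the summand with $k=w$. It is the
direct sum of the spaces
\[
\Tor_{h_1}^S(I,K)\otimes\cdots\otimes\Tor^S_{h_w}(I,K),
\]
placed in homological degree $\sum_\nu(h_\nu+2)$. Thus $w\geq1$, and for some
$h_1,\ldots,h_w$ we have $|y|+1=2w+\sum h_\nu$ and $\deg y\leq\sum t_{h_\nu}(I)$. Since
$|dy|=|y|-1$, the lemma follows.
\end{proof}

Now fix $a\geq1$. For $j\geq0$, let $P_j$ be the component of weight $j$ of the complex
$Q^a(\Rt)/tQ^a(\Rt)$. It is a complex of $S$-modules of finite type.

\begin{Lemma}\label{weight}
The algebra $R=\Rt/(t-1)\Rt$ is a homogeneous resolvent of $S/I$. The complex $Q^a(R)$ is
the union of subcomplexes $0=W_{-1}\subset W_0\subset W_1\subset\cdots$ with
$W_j/W_{j-1}\cong P_j$.
\end{Lemma}

\begin{proof}
The element $t-1$ is a nonzerodivisor on every $T$-module which is graded by weight, in
particular on $T$ and on $T/tIT$. Hence $R=S[Y]$ is a resolvent of $T/(tI,t-1)=S/I$.

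We have $Q^a(R)=Q^a(\Rt)/(t-1)Q^a(\Rt)$. Let $W_j$ be the $S$-span of the basis monomials
of weight at most $j$. In $Q^a(\Rt)$, the differential of a basis monomial of weight $j$
is an $S$-linear combination of elements $t^l\omega$, where $l\geq0$ and $\omega$ is a
basis monomial of weight $j-l$. Therefore $W_j$ is a subcomplex, and the differential of
$W_j/W_{j-1}$ consists of the terms with $l=0$. This is the differential of $P_j$.
\end{proof}

\begin{Lemma}\label{degrees}
Suppose that $\reg I\leq m$. If $H_h(P_j\otimes_S K)_e\neq0$, then
\[
h\geq 2(j-a)+1\qquad\text{and}\qquad e-h\leq am-1+(j-a)(m-2).
\]
\end{Lemma}

\begin{proof}
The complex $P_j\otimes_S K$ is the component of weight $j$ of $Q^a(\Rt)\otimes_TK$. By
(F1) and (F2), its homology is a subquotient of the space spanned by the elements $z\mu$
of weight $j$, where $z\in H(B)$ is homogeneous and $\mu$ is a monomial in $dY$ of length
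$i\leq a-1$. Let $w$ be the weight of $\mu$. Since $t_{h_\nu}(I)\leq m+h_\nu$,
Lemma~\ref{variables} gives
\[
|\mu|\geq2(w-i)\qquad\text{and}\qquad \deg\mu-|\mu|\leq w(m-2)+2i.
\]

\underline{Case I:} $|z|=0$. Then $w=j$. We get $h\geq2(j-a)+2$ and
$e-h\leq j(m-2)+2a-2$.

\underline{Case II:} $|z|\geq1$. By \eqref{HB}, the class $z$ has weight $1$ and
$\deg z-|z|\leq m-1$. Thus $w=j-1$, and we get
\[
h\geq1+2(j-1-i)\geq2(j-a)+1
\]
and
\[
e-h\leq (m-1)+(j-1)(m-2)+2i\leq j(m-2)+2a-1.
\]

Since $j(m-2)+2a-1=am-1+(j-a)(m-2)$, the claim holds in both cases.
\end{proof}

\begin{Lemma}\label{support}
If $j>a$, then the homology of $P_j$ is supported on $V(I)$.
\end{Lemma}

\begin{proof}
Let $\pp\subset S$ be a prime ideal which does not contain $I$, and choose a homogeneous
element $f\in I\setminus\pp$. Then $\Rt_\pp=\Rt\otimes_SS_\pp$ is a resolvent of
$S_\pp[t]/(t)$. Another resolvent is the Koszul complex $R'=S_\pp[t][y]$, where
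$\partial y=t$ and $y$ has weight $1$.

Choose $z\in\Rt_1$ of weight $1$ with $\partial z=tf$. Then $y\mapsto z/f$ defines a
morphism $R'\to\Rt_\pp$ which preserves weights. By Lemma~\ref{invariance}, the induced
map $Q^a(R')\to Q^a(\Rt_\pp)$ is a quasi-isomorphism. Both complexes are bounded below
and consist of free $S_\pp[t]$-modules, so the map remains a quasi-isomorphism modulo
$t$.

The complex $Q^a(R')/tQ^a(R')$ has the $S_\pp$-basis consisting of $(dy)^i$ and $y(dy)^i$
for $0\leq i\leq a-1$. All these elements have weight at most $a$. Hence $(P_j)_\pp$ is
exact for $j>a$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thmmain}
Let $I\subset S$ be a nonzero proper homogeneous ideal which satisfies $(C_c)$. Let
$m\geq2$ and $n\geq0$ be integers such that $\reg I\leq m$ and $\dim S/I\leq n+1$. Then,
for all $a\geq1$ and $p\geq c$,
\[
H^p_\mm(S/I^a)_k=0\qquad\text{whenever}\qquad
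k+p\geq am+\max\left\{0,\left\lfloor\frac{n-p}2\right\rfloor\right\}(m-2).
\]
\end{Theorem}

\begin{proof}
Set $u=\max\{0,\lfloor (n-p)/2\rfloor\}$ and assume that $k+p\geq am+u(m-2)$. By
Corollary~\ref{surj}, Lemma~\ref{weight} and \eqref{filt}, it is enough to show that
$H^p_\mm(P_j)_k=0$ for every $j\geq0$.

\underline{Case I:} $j\leq a+u$. Since $m\geq2$, we have
\[
k+p>am-1+(j-a)(m-2).
\]
The vanishing follows from Lemma~\ref{degrees} and Lemma~\ref{lc}(a).

\underline{Case II:} $j>a+u$. By Lemma~\ref{support}, all the homology modules of $P_j$
have dimension at most $n+1$. By Lemma~\ref{degrees}, we have $H_h(P_j\otimes K)=0$ for
$h<s$, where $s=2(j-a)+1$. Moreover $2(j-a)\geq 2u+2>n-p$, so that $p+s>n+1$. Hence
$H^p_\mm(P_j)=0$ by Lemma~\ref{lc}(b).
\end{proof}

Taking $c=0$ and using $\reg I^a=\reg S/I^a+1$, we obtain Theorem~\ref{one}(1).

\begin{Corollary}\label{cormain}
With $m$ and $n$ as above, suppose that $X$ is locally a complete intersection outside a
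finite set. Then $\reg I^a\leq am+\lfloor n/2\rfloor(m-2)$ for all $a\geq1$. In
particular, if $I$ has a linear resolution and $\dim X\leq1$, then all the powers of $I$
have a linear resolution.
\end{Corollary}

The regularity of the saturation of $I^a$ only involves the modules $H^p_\mm(S/I^a)$ with
$p\geq1$. We may therefore take $c=1$, which gives a better bound under a weaker
hypothesis.

\begin{Corollary}\label{sheaf}
With $m$ and $n\geq1$ as above, suppose that $X$ is locally a complete intersection
outside a closed set of dimension at most one. Then the ideal sheaf $\mathcal I_X^a$ is
$\bigl(am+\lfloor (n-1)/2\rfloor(m-2)\bigr)$-regular for all $a\geq1$. In particular,
$\mathcal I_X^a$ is $am$-regular for every reduced surface $X$.
\end{Corollary}

\begin{Remark}
The hypothesis on the singularities cannot be omitted from Corollary~\ref{cormain}, even
for $n=1$. Conca \cite{C} gives ideals of dimension two in four variables which have a
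linear resolution, while one of their powers does not.

On the other hand, Terai's example is covered by Corollary~\ref{cormain}. It is the
Stanley--Reisner ideal $I$ of the triangulation of the real projective plane with six
vertices, and it has $\reg I=3$ and $\reg I^2=7$; see \cite{C}. The surface $X$ is
locally a complete intersection away from the six coordinate points. Hence
$\reg I^a\leq3a+1$ for all $a$, with equality for $a=2$.
\end{Remark}

\section{Smooth varieties whose square has large regularity}\label{examples}

We first describe exactly the obstruction to $\reg I^2\leq2m$ for a smooth surface. We
denote by $N$ the normal bundle of $X$ in $\PP^r$.

\begin{Proposition}\label{obstruction}
Suppose that $X$ is a smooth surface and that $\reg I\leq m$. Then
\[
H^0_\mm(S/I^2)_k\cong H^2\bigl(X,\textstyle\bigwedge^3N^\vee(k)\bigr)
\qquad\text{for all }k\geq2m.
\]
\end{Proposition}

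\begin{proof}
Let $F$ be the minimal free resolution of $S/I$. Let $\tau$ be the involution
$v\otimes v'\mapsto(-1)^{|v||v'|}v'\otimes v$ of $F\otimes F$, and let $E$ be the direct
summand on which $\tau=-1$. The generators of $E_h$ have degree at most $h+2m-2$. By
Lemma~\ref{lc}(a),
\begin{equation}\label{Evan}
H^{-1}_\mm(E)_k=H^0_\mm(E)_k=0\qquad\text{for }k\geq2m.
\end{equation}

The homology of $F\otimes F$ is $\Tor^S(S/I,S/I)$. The group $\Tor_1=I/I^2$ is generated
by the classes of the cycles $v\otimes1-1\otimes v$ with $v\in F_1$, so $\tau$ acts on it
by $-1$. Where $I$ is generated by a regular sequence, a computation with the Koszul
complex shows that the Tor algebra is the exterior algebra on $I/I^2$. There $\tau$ acts
on $\Tor_h$ by $(-1)^h$. It follows that $H_1(E)=I/I^2$, that $H_2(E)$ has finite length,
and that the sheaf associated with $H_3(E)$ is $\bigwedge^3N^\vee$. All the modules
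$H_h(E)$ have dimension at most $3$.

In the spectral sequence \eqref{ss} for $E$, the differential $d_\nu$, $\nu\geq2$, goes
from position $(q,h)$ to position $(q+\nu,h+\nu-1)$. We have
$H^1_\mm(H_2(E))=H^2_\mm(H_2(E))=0$, and $H^q_\mm$ vanishes for $q\geq4$. Hence the only
differential which can be nonzero and involves position $(0,1)$ or $(3,3)$ is
\[
d_3\colon H^0_\mm(I/I^2)\longrightarrow H^3_\mm(H_3(E)).
\]
Its kernel is a subquotient of $H^{-1}_\mm(E)$, and its cokernel is a subquotient of
$H^0_\mm(E)$. By \eqref{Evan}, it is bijective in degrees $k\geq2m$. Finally,
$H^3_\mm(H_3(E))_k=H^2(X,\bigwedge^3N^\vee(k))$, and
$H^0_\mm(I/I^2)_k=H^0_\mm(S/I^2)_k$ because $H^0_\mm(S/I)_k=0$ for $k\geq m$.
\end{proof}

We recall some facts on symmetric matrices; see \cite{HT} and \cite{J}. Let $m\geq3$, let
$M$ be a symmetric $(m+1)\times(m+1)$ matrix of general linear forms in
$S=K[x_0,\ldots,x_5]$, and let $I$ be the ideal of its $m$-minors. In the space of all
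symmetric matrices, those of corank exactly $2$ form a smooth subvariety of codimension
$3$, and those of corank at least $3$ have codimension $6$. Hence $X$ is a smooth surface
in $\PP^5$, along which $M$ has corank $2$. The ideal $I$ has the linear resolution
\[
0\to S(-m-2)^{\binom{m+1}2}\to S(-m-1)^{m^2+2m}\to S(-m)^{\binom{m+2}2}\to I\to0 .
\]
In particular $S/I$ is Cohen--Macaulay, $I$ is the ideal of $X$, and $X$ is connected.
The kernel $\Ec$ of $M$ on $X$ is a bundle of rank two. It fits into the exact sequence
\begin{equation}\label{kernel}
0\to\Ec\to\Oc_X^{m+1}\xrightarrow{\ M\ }\Oc_X(1)^{m+1}\to\Ec^\vee(1)\to0,
\end{equation}
and the normal bundle is $N\cong\Sym^2(\Ec^\vee)(1)$.

\begin{Theorem}\label{sharp}
For this ideal one has $\reg I=m$ and $\reg I^2=3m-2$. More precisely, $I^2$ differs from
its saturation in every degree $k$ with $2m\leq k\leq 3m-3$.
\end{Theorem}

\begin{proof}
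Taking determinants in \eqref{kernel}, we get
$(\det\Ec^\vee)^{\otimes2}\cong\Oc_X(m-1)$. Since
$\det N\cong(\det\Ec^\vee)^{\otimes3}(3)$, it follows that
\[
(\det N)^{\otimes2}\cong\Oc_X(3m+3).
\]
The bundle $N$ has rank three, and $\omega_X\cong(\det N)(-6)$. By Serre duality,
\[
H^2\bigl(X,\textstyle\bigwedge^3N^\vee(k)\bigr)^*\cong
H^0\bigl(X,(\det N)^{\otimes2}(-6-k)\bigr)\cong H^0\bigl(X,\Oc_X(3m-3-k)\bigr),
\]
and this space is nonzero for $k\leq3m-3$. Proposition~\ref{obstruction} now gives the
second claim. Since $3m-3\geq2m$, we obtain $\reg I^2\geq3m-2$. The opposite inequality
is Corollary~\ref{cormain}.
\end{proof}

\begin{Example}
For $m=3$ we have $\omega_X^{\otimes2}\cong\Oc_X$ and $H^1(\Oc_X)=H^2(\Oc_X)=0$, so $X$
is an Enriques surface. Its ideal is generated by ten cubics and has a linear resolution.
There is a sextic which is singular along $X$ and does not belong to $I^2$.
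\end{Example}

\begin{Corollary}\label{segre}
For all $m\geq3$ and $n\geq2$ there is a smooth irreducible variety of dimension $n$
whose ideal $I'$ satisfies $\reg I'=m$ and $\reg (I')^2\geq3m-2$.
\end{Corollary}

\begin{proof}
Let $X$ and $I$ be as in Theorem~\ref{sharp}. We may assume that $l=n-2\geq1$. Let
$I'\subset S'=K[x_{ij}:0\leq i\leq5,\ 0\leq j\leq l]$ be the ideal of the Segre embedding
of $X'=X\times\PP^l$. Since $S/I$ is Cohen--Macaulay, $S'/I'$ is the full section ring of
$\Oc_{X'}(1)$. Moreover $H^1(\Oc_X(k))=0$ for all $k$, and $H^2(\Oc_X(k))=0$ for
$k\geq m-3$. By the K\"unneth formula, $H^q(\Oc_{X'}(k))$ with $q>0$ can be nonzero only
when $q=2$ and $k\leq m-4$, or when $q=l+2$ and $k\leq-l-1$. Hence
$\reg S'/I'\leq\max\{m-1,2\}$, that is, $\reg I'\leq m$.

Give $x_{ij}$ the $j$-th unit vector $e_j\in\mathbb Z^{l+1}$ as multidegree. The part of
$S'$ in the multidegrees $\mathbb Ne_0$ is $K[x_{00},\ldots,x_{50}]\cong S$, and the
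corresponding parts of $I'$ and $(I')^2$ are $I$ and $I^2$. Taking this part of a minimal
multigraded free resolution over $S'$ gives a minimal free resolution over $S$. Therefore
$\reg I'\geq\reg I$ and $\reg(I')^2\geq\reg I^2$.
\end{proof}

This completes the proof of Theorem~\ref{one}.

\begin{Remark}
For $n\leq1$ the bound of Corollary~\ref{cormain} is attained by every ideal with
$m$-linear resolution to which it applies. For $n=2$ it is attained by the surfaces of
Theorem~\ref{sharp}. For $n=3$ it is attained by the cones over these surfaces, whose
only singular point is the vertex. We do not know whether it is optimal for $n\geq4$, or
for $n\geq2$ and $a\geq3$. Our proof does not apply in positive characteristic.
\end{Remark}

\section{Degrees of generators and applications}\label{applications}

When $I$ is generated in degrees well below its regularity, the slope $m$ in
Corollary~\ref{cormain} can be lowered. Throughout this section $I$ is a nonzero proper
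homogeneous ideal which satisfies $(C_0)$, and $n\geq0$ is an integer with
$\dim S/I\leq n+1$.

\begin{Proposition}\label{general}
Let $R=S[Y]$ be a homogeneous resolvent of $S/I$. Then
\[
\reg I^a\leq\reg I+\max_\mu\{\deg\mu-|\mu|\},
\]
where $\mu$ runs through the monomials in $dY$ of length at most $a-1$ with
$|\mu|\leq n+1$.
\end{Proposition}

\begin{proof}
For a monomial $\mu$ in $dY$ and $p\geq0$ we have
\[
H^p_\mm(R\mu)_k\cong H_\mm^{p+|\mu|}(S/I)_{k-\deg\mu}.
\]
This vanishes if $|\mu|>n+1$, and also if $k+p>\reg S/I+\deg\mu-|\mu|$. The claim follows
from (F1), (F2), \eqref{filt} and Corollary~\ref{surj}.
\end{proof}

\begin{Theorem}\label{slope}
Let $\rho\geq g\geq2$ be integers such that $I$ is generated in degrees at most $g$ and
$t_h(I)\leq\rho+h$ for $1\leq h\leq n+1$. Then, for all $a\geq1$,
\[
\reg I^a\leq\reg I+(a-1)g+(n+1)\max\left\{\rho-g,\ \frac{g-2}2\right\}.
\]
\end{Theorem}

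\begin{proof}
We apply Proposition~\ref{general} to the resolvent of Lemma~\ref{weight}. Let $\mu$ be a
monomial of length $i\leq a-1$ and weight $i+u$ with $|\mu|\leq n+1$. Choose
$h_1,\ldots,h_{i+u}$ as in Lemma~\ref{variables}, and let $v$ be the number of indices
$\nu$ with $h_\nu>0$. Then $2u+v\leq|\mu|\leq n+1$, and each $h_\nu$ is at most $n+1$.
Hence
\begin{align*}
\deg\mu-|\mu|&\leq\sum_\nu\bigl(t_{h_\nu}(I)-h_\nu\bigr)-2u
\leq ig+u(g-2)+v(\rho-g)\\
&\leq(a-1)g+(2u+v)\max\left\{\rho-g,\ \frac{g-2}2\right\},
\end{align*}
which proves the theorem.
\end{proof}

For ideals generated by quadrics, the last term disappears under either of two familiar
hypotheses.

\begin{Theorem}\label{koszul}
Let $I$ be generated by quadrics. Suppose that $S/I$ is Koszul, or that
$t_h(I)\leq h+2$ for $1\leq h\leq n+1$. Then
\[
\reg I^a\leq\reg I+2(a-1)\qquad\text{for all }a\geq1.
\]
\end{Theorem}

\begin{proof}
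The second case is Theorem~\ref{slope} with $\rho=g=2$. Suppose that $S/I$ is Koszul, and
let $R=S[Y]$ be a minimal resolvent of $S/I$. The number of variables in $Y_h$ of
internal degree $e$ is the graded deviation $\varepsilon_{h+1,e}(S/I)$. For a Koszul
algebra it vanishes unless $e=h+1$; see \cite[Section 7.2]{Av} and
\cite[Section 3]{ACI}. Thus $\deg dy-|dy|=2$ for every $y\in Y$, and
Proposition~\ref{general} gives the claim.
\end{proof}

For a complete intersection of quadrics, equality holds in Theorem~\ref{koszul} for all
$a$. We end with a bound which depends neither on the variety nor on the codimension of
the embedding.

\begin{Corollary}\label{positive}
Let $X$ be a smooth, geometrically connected projective variety of dimension $n\geq1$,
and let $L$ be an ample line bundle on $X$. For all sufficiently large $l$, the ideal $I$
of $X$ in the embedding defined by $L^{\otimes l}$ satisfies
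\[
\reg I^a\leq2a+n\qquad\text{for all }a\geq1.
\]
\end{Corollary}

\begin{proof}
For $l\gg0$ the section ring of $L^{\otimes l}$ is generated in degree one and is Koszul
\cite{B}. In addition, $H^q(X,L^{\otimes lk})=0$ for all $q,k>0$. Hence
$\reg I\leq n+2$, and Theorem~\ref{koszul} applies.
\end{proof}

\end{document}
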